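\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\def\ot{\otimes}
\def\ra{\rightarrow}
\def\la{\leftarrow}
\def\O{\Omega}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathcal E}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}


\begin{document}
\title[Tensor products of strings]
{Tensor products of strings over dihedral 2-groups and the structure of local equivalence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. 20C20, 16G20, 57K18, 57R58}
\keywords{string module, tensor product, Green ring, dihedral group, local equivalence}
\begin{abstract}
We prove that the odd dimensional indecomposable modules over a dihedral 2-group in characteristic 2
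form a free abelian group under the tensor product. By the same argument, the local equivalence group of
knot-like complexes over $\F_2[U,V]/(UV)$ and the almost local equivalence group of involutive
Heegaard Floer homology are both isomorphic to $\Z^{\infty}$.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{s1}

The indecomposable modules over many tame Hopf algebras are strings and bands. This classification says little
about their tensor products, and the multiplication in the Green ring has been found in only a few cases.
The same difficulty occurs in Floer homology, where complexes associated with knots and 3-manifolds split into
strings and bands, and connected sum corresponds to tensor product.

Conlon \cite{Co} treated the tensor products of modules over the Klein four group.
Chen \cite{Ch} computed the Green ring of the Drinfeld double of Sweedler's algebra, and Chen, Mohammed and Sun
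\cite{CMS} decomposed all tensor products of indecomposable modules over the Drinfeld doubles of Taft algebras.
Bondarenko \cite{Bo} and Ringel \cite{Ri} classified the indecomposable modules over a dihedral 2-group $G$
in characteristic 2, but no general decomposition rule is known when $|G|\geqslant 8$.
The tensor product of two odd dimensional indecomposable $G$-modules has exactly one odd dimensional summand.
These modules therefore form an abelian group $\Gamma(G)$, whose group ring is the
Benson--Carlson quotient \cite{BC} of the Green ring.
Archer \cite{Ar} proved that $\Gamma(G)$ is torsion free and not finitely generated.

Dai, Hom, Stoffregen and Truong introduced two groups of the same nature. The group $\widehat{\mathfrak I}$ of almost
$\iota$-complexes \cite{DHST1} receives a homomorphism from the homology cobordism group, and the group
$\mathfrak C$ of knot-like complexes \cite{DHST2} receives one from the knot concordance group.
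They parametrized both groups by strings, ordered them totally, and mapped each of them onto
$\Z^{\infty}:=\oplus_{i\geqslant 1}\Z$. Rostovtsev \cite{Ro} found a further homomorphism on $\widehat{\mathfrak I}$.
These homomorphisms are far from injective, and \cite{DHST1, DHST2} leave open the problem of determining the
group structure. To our knowledge, it was not known for any of the three groups whether it is free,
or even whether it can contain an infinitely divisible element other than the identity.

In this paper, we show that $\Gamma(G)$, $\mathfrak C$ and $\widehat{\mathfrak I}$ are all isomorphic to $\Z^{\infty}$
(Theorems \ref{5.3}, \ref{5.5} and \ref{5.6}). Our proof uses a pattern that also appears in the rules of \cite{CMS}.
Strings are syzygies, so their degrees add under the tensor product. Bands lie over the points of a projective line,
bands over different points have projective tensor product, and over the same point the shorter band prevails.
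This pattern fails for $G$, but it holds for any two commuting operators of square zero.
We use it to exchange a vector space with two such operators for a chain of smaller spaces,
compatibly with tensor products, and we repeat the exchange until all spaces have dimension one.
The syzygy degrees met on the way determine the odd summand.
Reading homomorphisms from gradings, after modifying a complex compatibly with tensor products, is an idea of
\cite{DHST1, DHST2}. We do not describe the even dimensional summands, nor do we give a closed formula for a basis.

The paper has four further sections. In Section \ref{s2}, we define zigzags of vector spaces and the moves
allowed on them. Section \ref{s3} gives the moves that involve a filtration, and Section \ref{s4} gives the move
for two operators. In Section \ref{s5}, we combine the moves and determine the three groups.

\section{\bf Preliminaries}\label{s2}

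Throughout, $k$ is a field of characteristic 2 and $\ot$ means $\ot_k$, except for complexes over a polynomial ring or
its quotient. Nodes, and modules over finite dimensional algebras, have finite dimension.
Filtrations are decreasing, finite and indexed by $\Z$.

\subsection{Operators and steps}\label{s2.1}
~~

An {\it operator} on a vector space $V$ is a linear map $X$ with $X^2=0$. Put $H(X)=\ker X/\im X$.
Every operator is declared to be of one of two kinds. An {\it additive} operator acts on a tensor product by
$X\ot 1+1\ot X$. For a {\it multiplicative} operator, the involution $x=1+X$ acts on a tensor product by $x\ot x$.
In both cases $X$ acts on the dual space by its transpose. Since $V$ is a sum of trivial and free
$k[X]/(X^2)$-modules, $H(X)$ commutes with tensor products via $[v]\ot[v']\mapsto[v\ot v']$,
and $\dim H(X)\equiv\dim V \pmod 2$.

A {\it node} is a vector space $V$ with a finite, possibly empty, set of mutually compatible $\Z$-gradings.
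Let $V_0$ be the part of degree zero for all of them. A {\it step} $V\ra V'$, with source $V$ and target $V'$,
is one of the following.

(A) An additive operator $X$ on $V$, homogeneous for every grading, with $V'=H(X)$.

(M) A multiplicative operator $X$ on $V$ such that conjugation by $x$ permutes the gradings, with $V'=H(X)$.
The homogeneous components moved by $x$ contribute nothing to $H(X)$. Hence $V'$ inherits the gradings,
and two gradings interchanged by $x$ agree on $V'$.

(F) A filtration $F$ of $V$ by homogeneous subspaces, with $V'=\gr_FV$. The node $V'$ has the inherited
gradings and one more, given by the filtration degree.

In (A) and (M), we say that $v\in V_0$ is {\it matched} with $v'\in V'_0$ if $Xv=0$ and $v'=[v]$.
In (F), we require that $v\in F^0$ and that $v'$ is the class of $v$ in $\gr^0_FV$.

\subsection{Zigzags and moves}\label{s2.2}
~~

A {\it zigzag} $Z$ is a sequence of nodes $V^0,\dots,V^m$ in which consecutive nodes are joined by a step,
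pointing either left or right. A {\it thread} is a sequence of vectors $v^j\in V^j_0$ matched along every step. Let
$$\rho(Z)=\{(v^0,v^m)\mid (v^j)\mbox{ is a thread}\}.$$
We call $Z$ {\it positive} if it has a thread with $v^0\neq 0$. Let $N(Z)$ be the largest number among the dimensions
of the nodes and the absolute values of the degrees occurring in them.
A {\it peak} is a node which is the source of two steps.

The {\it type} of $Z$ records the directions and kinds of its steps, the index sets of the gradings, the degrees in (A)
and the permutations in (M). Zigzags of one type form a category, whose morphisms are families of linear maps
respecting all the data. Tensor products and duals are formed node by node.
A type is {\it admissible} if it satisfies the following condition:
whenever a left pointing multiplicative step lies to the left of a right pointing one, the two have the same source.

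Fix zigzags $Z_1,\dots,Z_r$ of one admissible type. Gradings of a node that agree on every $Z_i$ will be identified.
For $n\in\Z^r$, let $Z^n=Z_1^{\ot n_1}\ot\cdots\ot Z_r^{\ot n_r}$, where negative powers are powers of the dual.
A {\it move} replaces the $Z_i$ by zigzags $Z_i'$ of one admissible type, with the same end nodes, such that
$$N(Z'_i)\leqslant N(Z_i)\ \mbox{ for all } i,\qquad \rho(Z'^{\,n})=\rho(Z^n)\ \mbox{ for all } n\in\Z^r.$$
For example, an operator which vanishes on every $Z_i$ vanishes on every $Z^n$, so deleting its step is a move.

Our moves replace a peak and its two steps by a new zigzag between the two neighbouring nodes.
They are given by functors, defined on the tensor products of the $Z_i$ and their duals, which commute with
tensor products. Such a functor preserves evaluation and coevaluation, and hence duals.
So, to obtain $\rho(Z'^{\,n})=\rho(Z^n)$, it suffices to show that the old and the new piece
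have the same $\rho$ for each single object. Every statement below also holds with left and right exchanged.

\subsection{Modules over $k[X,Y]/(X^2,Y^2)$}\label{s2.3}
~~

Let $A=k[X,Y]/(X^2,Y^2)$. Any choice of kinds for $X$ and $Y$ makes $A$ a cocommutative Hopf algebra.
By Kronecker's classification (see \cite[Section 4.3]{Be}), the indecomposable $A$-modules are as follows.

Projective module: $A$ itself. Here $H(X)=H(Y)=0$.

String modules: $\O^jk$, $j\in\Z$, of dimension $2|j|+1$. The spaces $H(X)$ and $H(Y)$ are one dimensional,
spanned by the two ends of the string. For $j<0$, the ends are distinct and lie in the socle, and each is zero in the homology
of the other operator. For $j>0$, the socle lies in $\im X\cap\im Y$.
We have $\O^ik\ot\O^jk\cong\O^{i+j}k\oplus P$ with $P$ projective.

Band modules: one module for each closed point of $\mathbb P^1$ and each length $l\geqslant 1$.
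They have $H(X)=H(Y)=0$, except over two points. Over the first, the module has a basis $m_i,p_i$ $(0\leqslant i<l)$ with
$$Ym_i=p_i,\quad Xm_0=0,\quad Xm_i=p_{i-1}\ (i>0),\quad Xp_i=Yp_i=0.$$
Thus $H(Y)=0$, and $H(X)$ has the basis $m_0,p_{l-1}$. Over the second point, $X$ and $Y$ are exchanged.

\section{\bf Peaks with a filtration}\label{s3}

In this section, we consider a peak at which at least one of the two steps is a filtration.
Recall that two filtrations $F,F'$ of $V$ can be split simultaneously. If $V_{a,b}$ is any complement of
$F^{a+1}\cap F'^b+F^a\cap F'^{b+1}$ in $F^a\cap F'^b$, then $V=\oplus V_{a,b}$ splits both.
Hence $\gr_{F'}\gr_FV=\gr_F\gr_{F'}V$, and this space commutes with tensor products.

\subsection{Two filtrations}\label{s3.1}
~~

\begin{lemma}\label{3.1}
Replacing $\gr_FV\la V\ra\gr_{F'}V$ by $\gr_FV\ra\gr_{F'}\gr_FV\la\gr_{F'}V$, with the induced filtrations, is a move.
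\end{lemma}

\begin{proof}
Choose a homogeneous simultaneous splitting. For both pieces, $\rho$ consists of the pairs
$(\sum_{b\geqslant 0}v_{0,b},\ \sum_{a\geqslant 0}v_{a,0})$ with $v_{a,b}\in V_{a,b}\cap V_0$.
\end{proof}

\subsection{A filtration and an operator}\label{s3.2}
~~

Let $X$ be an operator on $V$ and $F$ a filtration with $XF^p\subseteq F^{p+e}$ for all $p$. The integer $e$ may be negative.
The usual formulas
$$Z_j^p=\{v\in F^p\mid Xv\in F^{p+j}\},\qquad E_j^p=Z_j^p/(Z_{j-1}^{p+1}+XZ_{j-1}^{p-j+1})$$
define a spectral sequence $(E_j,d_j)_{j\geqslant e}$, with $E_e=\gr_FV$ and with $d_j$ of degree $j$.
Its last page is $\gr H(X)$, where $F^pH(X)$ is the image of $F^p\cap\ker X$.

\begin{lemma}\label{3.2}
$(1)$ Let $w\in\gr^0_FV$ and $\alpha\in H(X)$. There is $v\in F^0\cap\ker X$ with classes $w$ and $\alpha$ if and only if
$w$ survives to the last page, $\alpha\in F^0H(X)$, and their classes in $\gr^0H(X)$ agree.\\
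$(2)$ If $X$ is additive, then the pages and the filtration of $H(X)$ commute with tensor products, and every $d_j$ is additive.
If $X$ is multiplicative and $e=0$, the same holds, except that $d_0$ is multiplicative.
\end{lemma}

\begin{proof}
(1) Choose a basis of $\im X$ adapted to the two filtrations $F\cap\im X$ and $X(F)$. Lift each of its vectors
$b'$ to a vector $b$ with $Xb=b'$ of largest possible filtration degree. Lift an adapted basis of $H(X)$ to $\ker X$ in the same way.
Together these vectors form a basis of $V$ adapted to $F$ (compare \cite{Ba}). So we may assume that
$V=kb$ with $X=0$, or that $V=kb\oplus kb'$ with $Xb=b'$. In the second case $b$ does not survive, $b'$ survives with class zero,
and $H(X)=0$. The claim is clear in both cases.

(2) The tensor product maps $Z_j^p\ot Z_j^{p'}$ into $Z_j^{p+p'}$, and $X$ satisfies the Leibniz rule.
In the multiplicative case there is an extra term $Xv\ot Xv'\in F^{p+p'+2j}$, which vanishes on the $j$th page when $j\geqslant 1$.
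The product is an isomorphism on $E_e$, and hence on every page by induction.
On the last page, this shows that the filtration of $H(X)$ on a tensor product is the product filtration.
\end{proof}

\begin{proposition}\label{3.3}
Let $X$ be additive. Replacing $H(X)\la V\ra\gr_FV$ by
$$H(X)\ra\gr H(X)\la\cdots\la E_{e+1}\la E_e=\gr_FV$$
is a move. Its first step is a filtration step, and the others are additive.
\end{proposition}

\begin{proof}
Choose $e$ so that $XF^p\subseteq F^{p+e}$ on every $Z_i$. The same inclusion holds on duals and tensor products.
The $d_j$ are homogeneous, and only finitely many are nonzero on the $Z_i$.
Now apply Lemma \ref{3.2}, and replace $v$ by its component in $V_0$.
The new nodes are subquotients of $\gr_FV$, so $N$ does not increase.
\end{proof}

If $X$ is multiplicative and $x$ does not preserve $F$, the term $X\ot X$ cannot be neglected.
We then use the filtration $F'=xF$ as well.

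\begin{proposition}\label{3.4}
Let $X$ be multiplicative and $W=\gr_{F'}\gr_FV$. There is a move which replaces $H(X)\la V\ra\gr_FV$ by
$$H(X)\ra\gr H(X)\la\cdots\la W\la\gr_FV.$$
The first and the last step are filtration steps, the step out of $W$ is multiplicative, and the others are additive.
\end{proposition}

\begin{proof}
The last step is given by the filtration induced by $F'$, which is homogeneous. The node $W$ has two new gradings $a$ and $b$,
and $x$ acts on $W$, interchanging them. Put $K^p=\sum_{a+b=p}F^a\cap F'^b$. This filtration is preserved by $x$,
it commutes with tensor products, and $\gr_KV=W$. The operator steps are those of the spectral sequence of $(V,K,X)$, with $e=0$.

The page $E_1$ is concentrated in $a=b$. Hence $K$ has only even jumps on $H(X)$, and we halve its indices to obtain the first step.
If $\delta$ is a grading of $V$ and $\delta'$ its conjugate by $x$, then $X$ preserves $\delta+\delta'$, and $\delta=\delta'$ on $E_1$.
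So $d_j$ is homogeneous for all gradings when $j\geqslant 1$.
All new degrees are jumps of $F$, so $N$ does not increase.
A left pointing multiplicative step has been replaced by another, so the type remains admissible.

It remains to compare $\rho$. An $x$-invariant vector of $F^0$ lies in $F^0\cap F'^0\subseteq K^0$,
so a thread of the old piece gives one of the new piece.
Conversely, take a new thread with values $\alpha\in H(X)$, $w\in W$ and $v'\in\gr_F^0V$.
By Lemma \ref{3.2}(1), there is $u\in K^0\cap\ker X$ with classes $\alpha$ and $w$.
Choose a simultaneous splitting with $xV_{a,b}=V_{b,a}$ for $a\neq b$. Then
$$K^0=(F^0\cap F'^0)\oplus P\oplus xP,\qquad P=\oplus_{a<0,\ a+b\geqslant 0}V_{a,b}.$$
Let $m$ be the component of $u$ in $P$. Since $xu=u$, its component in $xP$ is $xm$.
Since $w$ has bidegree $(0,0)$, we have $m\in K^1$.
Thus $u+Xm$ lies in $F^0\cap F'^0$ and still has the classes $\alpha$ and $w$.
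Its class in $\gr^0_FV$ differs from $v'$ by the class of some $m'\in F^0\cap F'^1$, and $xm'\in F^1$.
Hence $u+Xm+Xm'$ lies in $F^0\cap\ker X$ and has the classes $\alpha$ and $v'$.
Its component in $V_0$ gives the required thread.
\end{proof}

\section{\bf Peaks with two operators}\label{s4}

In this section, we consider a peak $H(X)\la V\ra H(Y)$, where each of $X$ and $Y$ may be of either kind.
We assume at first that $V$ has no gradings. Then $\rho$ of this piece is
$$\rho(X,Y):=\{([v],[v])\in H(X)\oplus H(Y)\mid v\in\ker X\cap\ker Y\}.$$

\subsection{Commuting operators}\label{s4.1}
~~

Here $V$ is an $A$-module. The next lemma is the functorial form of the rules for strings and bands
recalled in the introduction. The bands over the two special points produce operator steps, ordered by their length,
and the syzygy degree produces filtration steps.

\begin{lemma}\label{4.1}
Assume that $XY=YX$. There is a zigzag
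$$L(X,Y):\quad H(X)\ra\cdots\ra G_X\ra W\la G_Y\la\cdots\la H(Y),$$
functorial in $V$ and commuting with tensor products, with the following properties.\\
$(1)$ The two steps into $W$ are filtration steps, and the degrees in $W$ have absolute value at most $\dim V$.
The other nodes have no gradings.\\
$(2)$ The step out of $H(X)$ is induced by $Y$ and has the same kind. The step out of $H(Y)$ is induced by $X$ and has the same kind.
All remaining steps are additive.\\
$(3)$ $\rho(L(X,Y))=\rho(X,Y)$.
\end{lemma}

\begin{proof}
The complex $V[s,t]$ with differential $sX+tY$ computes $H^*(A,V)$, a module over $H^*(A,k)=k[s,t]$.
Put $\xi=1$ if $X$ is additive and $\xi=1+X$ otherwise, and define $\eta$ from $Y$ in the same way.
Then $X(m\ot m')=Xm\ot\xi m'+m\ot Xm'$, and similarly for $Y$. It follows that
\begin{equation}\label{cup}
(ms^at^b)\cdot(m's^ct^d)=(m\ot\xi^a\eta^bm')s^{a+c}t^{b+d}
\end{equation}
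satisfies the Leibniz rule. It induces the cup product, which is $k[s,t]$-bilinear on cohomology.

We first construct the operator steps from the $t$-adic spectral sequence of $V[s^{\pm1},t]$.
Explicitly, consider the sequences $m_0,\dots,m_{j-1}$ in $V$ with $Xm_0=0$ and $Xm_i=Ym_{i-1}$.
Then $E_1=H(X)$, the page $E_j$ consists of the classes of the initial terms $m_0$, and $d_j[m_0]=[Ym_{j-1}]$.
Since $\xi$ is the identity on $\ker X$, formula \eqref{cup} shows that $[m_0]\ot[m_0']\mapsto[m_0\ot m_0']$ defines a product on $E_j$, with
$$d_j[m_0\ot m_0']=d_j[m_0]\ot[\eta^jm_0']+[m_0]\ot d_j[m_0'].$$
For $j\geqslant 2$ we have $Ym_0'\in\im X$, so $\eta$ may be omitted. This proves (2).
By induction on $j$, the product is an isomorphism on every page. Let $G_X$ be the last page.
For $V=\O^ik$, all $d_j$ vanish and $G_X=H(X)$. For the band module displayed in Section \ref{s2.3},
the only nonzero differential is $d_l[m_0]=[p_{l-1}]$. Thus $G_X=0$ for all band modules and for $A$.
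Define $G_Y$ symmetrically.

Next, let $\E(V)$ be the sheaf on $\mathbb P^1$ associated with $H^*(A,V)$, modulo its torsion.
Then $\E(\O^{-j}k)=\mathcal O(j)$, and $\E$ vanishes on band modules and on $A$.
Send a cocycle $\sum m_is^{n-i}t^i$, with $n$ large, to $[m_0]\in G_X$.
By the list of indecomposable modules, this identifies the fibre of $\E(V)$ at $t=0$ with $G_X$.
The identification respects products by \eqref{cup}. In the same way, the fibre at $s=0$ is $G_Y$.

The cup product $\E(V)\ot\E(V')\ra\E(V\ot V')$ is an isomorphism. To see this, we may take $V$ and $V'$ indecomposable.
The map is an isomorphism on the fibre at $t=0$, so both sides vanish unless $V$ and $V'$ are string modules.
In that case it is a nonzero map between line bundles of the same degree.

Let $F^j\E$ be the sum of the summands $\mathcal O(i)$ of $\E(V)$ with $i\geqslant j$.
This filtration is functorial and commutes with tensor products. Put
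$$W=\oplus_j{\rm Hom}(\mathcal O(j),F^j\E/F^{j+1}\E).$$
Trivialize $\mathcal O(1)$ by $s$ at $t=0$ and by $t$ at $s=0$. Then $G_X$ and $G_Y$ are filtered, and
$\gr G_X=W=\gr G_Y$ compatibly with tensor products. This gives the two middle steps, and (1).

Both sides of (3) are additive in $V$. For $V=k$, both are the diagonal.
For $V=\O^{-j}k$, both are $H(X)\oplus H(Y)$ if $j>0$, and both are zero if $j<0$.
For the displayed band module, both are $k[p_{l-1}]\oplus 0$, and the other special point is symmetric.
For all remaining indecomposable modules, $H(X)=H(Y)=0$.
\end{proof}

\subsection{Noncommuting operators}\label{s4.2}
~~

Let $z=XY+YX$. It commutes with $X$ and $Y$, and $z^q=(XY)^q+(YX)^q$ for all $q\geqslant 1$.
Suppose that $z^{2q}=0$, where $q$ is a power of 2. Define
$$C=\left\{\begin{array}{ll}
z^q, & \mbox{if $X$ and $Y$ are additive},\\
(X+yXy)^q, & \mbox{if $X$ is additive and $Y=1+y$ is multiplicative},\\
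1+(xy)^{2q}, & \mbox{if $X=1+x$ and $Y=1+y$ are multiplicative}.
\end{array}\right.$$
The remaining mixed case is symmetric. We regard $C$ as multiplicative in the third case and as additive otherwise.

\begin{lemma}\label{4.2}
$(1)$ $C$ is an operator commuting with $X$ and $Y$. It is the product of $z^q$ and an invertible map commuting with $z$.
The formula for $C$ is compatible with tensor products and duals.\\
$(2)$ The zigzag obtained by joining $L(X,C)$ and $L(C,Y)$ at $H(C)$ has $\rho$ equal to $\rho(X,Y)$.
\end{lemma}

\begin{proof}
(1) In the first case $z$ is primitive, and so is $z^q$.
In the second case, put $D=X+yXy$. Then $D$ is primitive, it commutes with $y$, and $z=Dy$. Moreover $XD+DX=D^2=z^2$.
Hence $X$ commutes with $C=D^q$, because $z$ is central if $q\geqslant 2$, and because $z^2=0$ if $q=1$.
In the third case, put $g=xy$. Then $z=g+g^{-1}$ and $z^q=g^{-q}(1+g^{2q})$.
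Thus $g^{4q}=1$, and $g^{2q}$ is central and group-like. In all cases $C^2=0$.

(2) A vector killed by $X$ and $Y$ is killed by $z$, and hence by $C$. This gives one inclusion, by Lemma \ref{4.1}(3).
Conversely, an element of the new $\rho$ has the form $([v],[v'])$, where $Xv=0$, $Yv'=0$ and $v+v'\in\im C=\im z^q$.
Write $v+v'=(XY)^qm+(YX)^qm$. The vector
$$v+(XY)^qm=v'+(YX)^qm$$
is killed by both $X$ and $Y$. It has the class of $v$ in $H(X)$ and the class of $v'$ in $H(Y)$.
\end{proof}

We now allow gradings. The {\it weight} of a node is the sum of its dimensions in $Z_1,\dots,Z_r$.

\begin{proposition}\label{4.3}
Let $H(X)\la V\ra H(Y)$ be a peak at which neither $X$ nor $Y$ vanishes on all the $Z_i$.
There is a move which replaces it by a zigzag whose nodes all have smaller weight than $V$.
\end{proposition}

\begin{proof}
We first remove the gradings from the peak. Let $V^\circ$, $H(X)^\circ$ and $H(Y)^\circ$ be the same spaces with no gradings.
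Filter $H(X)^\circ$ by the first grading of $H(X)$, filter the associated graded space by the second, and so on.
This gives filtration steps from $H(X)^\circ$ to $H(X)$. Do the same for $Y$, and replace the peak by
$$H(X)\la\cdots\la H(X)^\circ\la V^\circ\ra H(Y)^\circ\ra\cdots\ra H(Y).$$
An old thread is also a new thread. If a new thread has the value $v$ at $V^\circ$, then its end values are the
degree zero components of the classes of $v$. The component of $v$ in $V_0$ is killed by $X$ and $Y$ and has these classes.
So $\rho$ is unchanged.

Next, in each $Z_i$, take the Fitting decomposition of $V^\circ$ with respect to $z$.
On the summand where $z$ is invertible, $H(X)=H(Y)=0$, because $XYz^{-1}+Yz^{-1}X=1$.
This summand is therefore a direct summand of $Z_i$ supported at a single interior node.
The same is true of its tensor product with any zigzag, so discarding it changes no $\rho(Z^n)$.
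Hence we may assume that $z$ is nilpotent on every $Z_i$.

If $z$ vanishes on every $Z_i$, replace the peak $V^\circ$ by $L(X,Y)$.
Otherwise, let $q$ be the largest power of 2 such that $z^q$ does not vanish on all the $Z_i$, and use Lemma \ref{4.2}.
Each new node has weight at most that of $H(X)$, $H(Y)$ or $H(C)$. These weights are smaller than that of $V$,
since $X$, $Y$ and $C$ are nonzero. By Lemma \ref{4.1}(1), $N$ does not increase.

Finally, we check admissibility using Lemma \ref{4.1}(2). Write $\mathsf L$ and $\mathsf R$ for left and right pointing
multiplicative steps. If $X$ and $Y$ are additive, no such step is created. If exactly one is multiplicative,
its step is replaced by one step with the same direction. If both are multiplicative, they form a pair $\mathsf{LR}$ with
no other $\mathsf L$ to its left and no other $\mathsf R$ to its right. This pair is replaced by $\mathsf{RL}$ when $z=0$.
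Otherwise it is replaced by $\mathsf{RLRL}$, where the middle two steps have the common source $H(C)$.
\end{proof}

\section{\bf Tensor products of strings}\label{s5}

In this section, we show that the triviality of a tensor product of strings is governed by linear equations with bounded
coefficients. We then apply this to each of the three groups.

\subsection{Linear equations}\label{s5.1}
~~

\begin{theorem}\label{5.1}
Let $Z_1,\dots,Z_r$ be zigzags of one admissible type whose end nodes are one dimensional.
There is an integer matrix $\Phi$ with $r$ columns, the entries of the $i$th column having absolute value at most $N(Z_i)$,
such that for all $n\in\Z^r$,
$$Z^n\mbox{ and }Z^{-n}\mbox{ are both positive}\quad\Longleftrightarrow\quad\Phi n=0.$$
\end{theorem}

\begin{proof}
At the start and after each move, delete the operator steps that vanish on all the $Z_i$.
Then operator steps lower the weight, while filtration steps preserve it.
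Steps preserve the parity of the dimension, so each node has odd dimension in each $Z_i$, and its weight is at least $r$.

Let $D$ be the largest weight, and suppose that $D>r$. Consider a {\it block}, that is, a maximal run of nodes of weight $D$.
Its inner steps are filtration steps. Since the end nodes have weight $r$, the block is bounded by two operator steps
pointing away from it. We will remove the block, creating only nodes of smaller weight in its place.

Suppose that the block has an inner step. By admissibility, one of the bounding steps is additive, say the right one.
If some inner step points left, Lemma \ref{3.1} brings such a step to the right end of the block.
There Proposition \ref{3.3} removes it. The shortened block is bounded on the right by the first nonzero differential of the
spectral sequence, which is again additive.
If all inner steps point right, we apply Proposition \ref{3.3} or Proposition \ref{3.4} at the left end.
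The former removes an inner step. The latter replaces it by a left pointing one, which is then removed as above.
So the block can be reduced to a single node, and Proposition \ref{4.3} removes this node.

By induction on $D$ and on the number of blocks, we reach $D=r$. Now every node of every $Z_i$ is one dimensional,
and all steps are filtration steps. Let the $i$th column of $\Phi$ list all degrees at all nodes of $Z_i$.
Moves do not increase $N$, so the entries are bounded as stated. The degrees of $Z^n$ are the entries of $\Phi n$.

If $\Phi n=0$, every step of $Z^{\pm n}$ matches vectors by an isomorphism, so both zigzags are positive.
Conversely, take threads of $Z^n$ and $Z^{-n}$ which are nonzero at the left end, and suppose that both are nonzero at some node.
If the next step points left, both are clearly nonzero at the next node.
If it points right, let $e$ be the jump of its filtration in $Z^n$, so that $-e$ is the jump in $Z^{-n}$.
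Both vectors lie in $F^0$. Hence $e=0$, and again both threads are nonzero at the next node.
Thus every node of $Z^n$ contains a nonzero vector of degree zero, which means that $\Phi n=0$.
\end{proof}

The matrix $\Phi$ depends on the whole family, but the bound on its $i$th column depends only on $Z_i$.
This is what excludes divisibility.

\begin{lemma}\label{5.2}
Let $\Gamma$ be a countable abelian group and $N:\Gamma\ra\mathbb N$ a function. Assume that for any $g_1,\dots,g_r\in\Gamma$
there is an injective homomorphism $\varphi:\langle g_1,\dots,g_r\rangle\ra\Z^s$ such that all coordinates of $\varphi(g_i)$
have absolute value at most $N(g_i)$. Then $\Gamma$ is free.
\end{lemma}

\begin{proof}
Clearly $\Gamma$ is torsion free. By Pontryagin's criterion \cite[Theorem 19.1]{Fu}, it suffices to show that each subgroup $H$ of
finite rank $m$ is finitely generated. Choose independent elements $h_1,\dots,h_m\in H$, and let $S_0$ be the subgroup they generate.
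Let $S$ be a finitely generated group with $S_0\subseteq S\subseteq H$, and apply the assumption to a generating set of $S$ containing the $h_i$.
Some $m$ coordinates of $\varphi$ embed $S$ in $\Z^m$. The index $[S:S_0]$ divides the determinant of the images of the $h_i$, so
$$[S:S_0]\leqslant m!\,N(h_1)\cdots N(h_m).$$
This bound does not depend on $S$. Hence $S_0$ has finite index in $H$.
\end{proof}

\subsection{Modules over dihedral 2-groups}\label{s5.2}
~~

Let $G$ be a dihedral 2-group of order at least 8, generated by involutions $x$ and $y$. Put $X=1+x$ and $Y=1+y$.
By \cite{Bo, Ri}, an odd dimensional indecomposable $kG$-module is a string module.
It has a basis $e_0,\dots,e_{2l}$ in which consecutive vectors are joined alternately by $X$ and by $Y$, in either direction.
There are countably many such modules, and each has $\dim H(X)=\dim H(Y)=1$.
A tensor product of them also has $\dim H(X)=1$, so it has exactly one odd dimensional summand.
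This defines the product in $\Gamma(G)$. The identity is $k$, and the inverse of $M$ is $M^*$.

\begin{theorem}\label{5.3}
$\Gamma(G)\cong\Z^{\infty}$.
\end{theorem}

\begin{proof}
To a module $M$ attach the zigzag $H(X)\la M\ra H(Y)$, with two multiplicative steps and no gradings.
Its type is admissible, its number $N$ is $\dim M$, and the construction commutes with tensor products and duals.
It is positive if and only if some module map $k\ra M$ is nonzero on $H(X)$.
When $\dim H(X)=1$, the zigzags of $M$ and $M^*$ are therefore both positive if and only if there are maps $k\ra M\ra k$ with nonzero
composite, that is, if and only if $k$ is a summand of $M$.

Let $M_1,\dots,M_r\in\Gamma(G)$. By Theorem \ref{5.1}, we have $M_1^{n_1}\cdots M_r^{n_r}=k$ in $\Gamma(G)$ exactly when $\Phi n=0$.
So $\Phi$ induces an injective homomorphism on $\langle M_1,\dots,M_r\rangle$, and $\Gamma(G)$ is free by Lemma \ref{5.2}.
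It is not finitely generated, by \cite{Ar}.
\end{proof}

\begin{corollary}\label{5.4}
Let $k$ be algebraically closed. The quotient of the Green ring of $kG$ by the span of the even dimensional indecomposable
modules is the Laurent polynomial ring $\Z[t_1^{\pm1},t_2^{\pm1},\dots]$.
\end{corollary}

\begin{proof}
The span is an ideal by \cite{BC}, and the quotient is the group ring of $\Gamma(G)$.
\end{proof}

\subsection{Knot-like complexes}\label{s5.3}
~~

From now on, $k=\F_2$. Let $C$ be a finitely generated free graded complex over $k[U]$ which is {\it reduced},
meaning that its differential vanishes on $\widehat C=C/UC$. Then $C$ is a sum of rank one complexes and of complexes
$b\mapsto U^jb'$ with $j\geqslant 1$. Its $U$-adic Bockstein spectral sequence is a sequence of additive steps,
starting at $\widehat C$, in which the $j$th differential cancels the pairs of length $j$.
These steps commute with tensor products and duals. The last page is $(H_*(C)/\mbox{torsion})\ot_{k[U]}k$.
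A homogeneous vector of $\widehat C$ survives to it if and only if it is the reduction of a homogeneous cycle,
and its class on the last page is then the class of that cycle. The same holds for bigraded complexes.
For finitely many complexes we obtain a common type by appending zero steps, which does not change $N$.

We recall the definitions of \cite[Section 3]{DHST2}. Let $R=k[U,V]/(UV)$, with a bigrading $(\gr_U,\gr_V)$ in which $U$ and $V$ have degrees
$(-2,0)$ and $(0,-2)$. A {\it knot-like complex} is a finitely generated free bigraded complex $C$ over $R$, with differential
of degree $(-1,-1)$, such that $H_*(C/U)/\mbox{torsion}\cong k[V]$ lies in $\gr_U=0$ and
$H_*(C/V)/\mbox{torsion}\cong k[U]$ lies in $\gr_V=0$.
A {\it local map} is a homogeneous chain map which preserves $\gr_U$ and induces an isomorphism on $H_*(C/U)/\mbox{torsion}$.
Two complexes are locally equivalent if there are local maps in both directions.
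The classes form a countable abelian group $\mathfrak C$ under $\ot_R$, with identity $R$ and with inverses given by duals.
Every class has a reduced representative.

\begin{theorem}\label{5.5}
$\mathfrak C\cong\Z^{\infty}$.
\end{theorem}

\begin{proof}
Let $C$ be reduced, and let $\widehat C=C/(U,V)$ with its two gradings. Form a zigzag by placing the Bockstein steps of $C/U$ to the left of
$\widehat C$ and those of $C/V$ to the right. All steps are additive, and both end nodes are one dimensional.
The complex $C$ is the fibre product of $C/U$ and $C/V$ over $\widehat C$.
Hence the zigzag is positive if and only if there is a local map $R\ra C$ of degree $(0,0)$.
So $C$ is locally equivalent to $R$ if the zigzags of $C$ and $C^*$ are both positive.

Conversely, let $R\ra C\ra R$ be local maps. Their composite is multiplication by a homogeneous element which is invertible on $k[V]$,
so it is the identity. Thus a shifted copy of $R$ is a summand of $C$. The two grading conditions on $C$ force the shift to be zero,
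and both zigzags are positive.

Choose a reduced representative of each class. Theorem \ref{5.1} and Lemma \ref{5.2} show that $\mathfrak C$ is free,
as in Theorem \ref{5.3}. It has infinite rank by \cite{DHST2}.
\end{proof}

\subsection{Almost $\iota$-complexes}\label{s5.4}
~~

We follow \cite[Section 3]{DHST1}. An {\it almost $\iota$-complex} is a finitely generated free graded complex $C$ over $k[U]$, with $\deg U=-2$
and with $U^{-1}H_*(C)\cong k[U,U^{-1}]$ supported in even degrees, together with a module endomorphism $\iota$ of degree zero.
Modulo $U$, the map $\iota$ is required to be a chain map whose square is homotopic to the identity.
An {\it almost local map} is a chain map of degree zero which induces an isomorphism on $U^{-1}H_*$ and
commutes with $\iota$ up to homotopy modulo $U$.
Two complexes are equivalent if there are such maps in both directions.
The classes form a countable abelian group $\widehat{\mathfrak I}$ under the tensor product, with involution $\iota\ot\iota$.
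The identity is $k[U]$, and inverses are given by duals.

By \cite[Section 6]{DHST1}, every class is represented, up to a grading shift, by a {\it standard complex}.
This is a reduced complex with a basis $T_0,\dots,T_{2l}$ in which $T_{2i-2}$ and $T_{2i-1}$ are joined by $1+\iota$,
while $T_{2i-1}$ and $T_{2i}$ are joined by the differential. In particular, $1+\iota$ has one dimensional homology on $\widehat C$.

\begin{theorem}\label{5.6}
$\widehat{\mathfrak I}\cong\Z^{\infty}$.
\end{theorem}

\begin{proof}
For a reduced complex $C$, the map $\iota$ is an involution of $\widehat C$.
Place the Bockstein steps of $C$ to the left of $\widehat C$, and the multiplicative step $1+\iota$ to the right.
This type is admissible, and the end nodes are one dimensional when $C$ is standard.
Between reduced complexes, maps which are homotopic modulo $U$ are equal modulo $U$.
Hence the zigzag is positive if and only if there is an almost local map $k[U]\ra C$ which sends $1$ to a generator of
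$H_*(C)/\mbox{torsion}$.

If $k[U]\ra C\ra k[U]$ are almost local maps, their composite is nonzero and has degree zero, so it is the identity.
Then the first map and the dual of the second both send $1$ to a generator.
Thus $C$ is equivalent to $k[U]$ if and only if the zigzags of $C$ and $C^*$ are both positive.
Applying Theorem \ref{5.1} and Lemma \ref{5.2} to standard representatives, we find that $\widehat{\mathfrak I}$ is free.
It has infinite rank by \cite{DHST1}.
\end{proof}

Let $\mathcal C$ be the smooth knot concordance group and $\Theta^3_{\Z}$ the homology cobordism group.
The knot Floer complex gives a homomorphism $\mathcal C\ra\mathfrak C$. Its kernel is the subgroup $\mathcal C_\varepsilon$ of knots
on which Hom's invariant $\varepsilon$ \cite{Ho} vanishes, and its image has infinite rank \cite{DHST2}.
Involutive Heegaard Floer homology gives a homomorphism $\widehat h:\Theta^3_{\Z}\ra\widehat{\mathfrak I}$,
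whose image also has infinite rank \cite{DHST1}.

\begin{corollary}\label{5.7}
$(1)$ $\mathcal C/\mathcal C_\varepsilon\cong\Z^{\infty}$ and $\Theta^3_{\Z}/\ker\widehat h\cong\Z^{\infty}$.
In particular, $\mathcal C_\varepsilon$ and $\ker\widehat h$ are direct summands.\\
$(2)$ If $\varepsilon(K)\neq 0$, then some homomorphism $\mathcal C\ra\Z$ is nonzero on $K$.
If $\widehat h(Y)\neq 0$, then some homomorphism $\Theta^3_{\Z}\ra\Z$ is nonzero on $Y$.
Such a class is divisible by only finitely many integers.
\end{corollary}

\begin{proof}
Subgroups of free abelian groups are free, so (1) follows from Theorems \ref{5.5} and \ref{5.6}.
For (2), compose the quotient map with a suitable coordinate of $\Z^{\infty}$.
\end{proof}

\end{document}
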